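\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{prop*}{Proposition}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\mes}{\mathbf m}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{Sharp conditions for random Menshov spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kozma and Olevski\u{\i} showed that a uniform random perturbation of the integers almost surely suffices to expand every measurable function on $\RR$ in an a.e.\ convergent series of exponentials, and that perturbations of size $O(n^{-\alpha})$ never do. We prove that power decay is the only restriction on size: under any other decreasing majorant there is a random spectrum with this property. We also determine exactly which distributions may replace the uniform one, and how far the spectrum may be thinned at random.
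\end{abstract}
\maketitle

\section{Introduction}

A classical theorem of Menshov (see \cite[Ch.~XV]{bary}) says that each measurable function on the circle is the sum of a trigonometric series convergent almost everywhere (a.e.). Kozma and Olevski\u{\i} \cite{KO99} found that the same can be done on the whole line with suitable frequencies $\lambda(n)=n+o(1)$. We use their terminology.

\begin{defn*}
A locally finite set $\Lambda\subset\RR$ is a \emph{Menshov spectrum} if each measurable $f:\RR\to\mathbb C$ has an expansion
\begin{equation}\label{exp}
f(x)=\lim_{t\to\infty}\sum_{\lambda\in\Lambda,\ |\lambda|<t}c_\lambda e^{i\lambda x}\quad\text{a.e.}
\end{equation}
\end{defn*}

The main theorem of \cite{KO03} states that $\{n+r(n)\}_{n\in\ZZ}$ is almost surely a Menshov spectrum when the $r(n)$ are independent and uniform on $[-\half,\half]$. It is remarked there that the segments may shrink slowly, with no rate given. It is also shown that $r(n)=O(|n|^{-\alpha})$, $\alpha>0$, is impossible in any Menshov spectrum. This differs from completeness in measure, which holds whenever $0\ne r(n)\to0$ \cite{Ol}. The completeness problem has been pursued further (see \cite{NO,LT}), but we know of no work that narrows the gap for expansions, even with nonrandom frequencies.

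Our first result finds the exact restriction on size.

\begin{thm}\label{size}
Let $D(n)$, $n\ge0$, be nonincreasing, $0<D(n)<\half$. The following are equivalent.
\begin{enumerate}
\item[(a)] $D(n)$ is not $O(n^{-\alpha})$ for any $\alpha>0$.
\item[(b)] There are numbers $0<d(n)\le D(|n|)$, $n\in\ZZ$, such that for independent $r(n)$ uniform on $[-d(n),d(n)]$, the set $\{n+r(n)\}$ is almost surely a Menshov spectrum.
\item[(c)] Some Menshov spectrum $\{\lambda(n)\}_{n\in\ZZ}$ satisfies $|\lambda(n)-n|\le D(|n|)$.
\end{enumerate}
In {\rm(b)} one can have $d(n)=D(|n|)$ for all but $M^{o(1)}$ of the integers $|n|\le M$.
\end{thm}

Next we change the distribution, scale it monotonically and delete frequencies. Let $\xi(n)$, $n\in\ZZ$, be independent variables with values in $(-\half,\half)$ and common law $\mu$. Let $d(n)$ and $p(n)$, $n\ge0$, be nonincreasing sequences in $(0,1]$. Form a set $A\subset\ZZ$ by keeping each $n$ with probability $p(|n|)$, independently of everything else, and put
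\begin{equation}\label{model}
\Lambda=\{n+r(n):n\in A\},\qquad r(n)=d(|n|)\,\xi(n).
\end{equation}

\begin{thm}\label{suff}
Suppose that $\mu$ has infinite support and
\begin{equation}\label{cond}
\liminf_{n\to\infty}\frac{\log(2/p(n))}{d(n)^{\kappa}\log n}=0\quad\text{for every }\kappa>0.
\end{equation}
Then the set \eqref{model} is almost surely a Menshov spectrum.
\end{thm}

\begin{thm}\label{nec}
If $\mu$ has finite support, or if $p(n)=O(n^{-\alpha})$ for some $\alpha>0$, then almost surely the set \eqref{model} is not a Menshov spectrum.
\end{thm}

Together they give two criteria.

\begin{cor*}
{\rm(i)} Let $d\equiv1$. Then $\Lambda$ is almost surely a Menshov spectrum if and only if $\mu$ has infinite support and $p(n)$ is not $O(n^{-\alpha})$ for any $\alpha>0$.

{\rm(ii)} Let $p\equiv1$, and let $d(n)$ not be $O((\log n)^{-\alpha})$ for any $\alpha>0$. Then $\Lambda$ is almost surely a Menshov spectrum if and only if $\mu$ has infinite support.
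\end{cor*}

The theorem of \cite{KO03} is the case $d\equiv p\equiv1$ with $\mu$ uniform. We do not know whether the logarithmic rate in (ii) is best possible; see \S\ref{open}.

We keep the inductive scheme of \cite{KO99,KO03}, which rests on K\"orner's form \cite{Ko} of Menshov's method. There one polynomial is copied, exactly or very accurately, along an arithmetic progression. Here the copies may be quite different polynomials. They only have to be close in mean square outside a common small set, and all degrees and coefficients obey polynomial bounds.

\section{Preliminaries}

Trigonometric polynomials $P=\sum\widehat P(\lambda)e^{i\lambda x}$ may have arbitrary real frequencies. As in \cite{KO03}, $\spec P$ is the set of frequencies, $\deg P$ is their largest modulus, $\|\widehat P\|_q$ is the $\ell^q$ norm of the coefficients, and
\[
P^*(x)=\max_{a\le b}\Big|\sum_{a\le\lambda\le b}\widehat P(\lambda)e^{i\lambda x}\Big|.
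\]
We write $\mes$ for Lebesgue measure and $I_N=[-\pi N,\pi N]$, where $N\ge2$ is an integer. For $2\pi$-periodic functions, $\|\cdot\|_q$ refers to normalized measure on a period. The Carleson--Hunt inequality \cite{Hu} gives
\begin{equation}\label{CH}
\|P^*\|_2\le C\|\widehat P\|_2\qquad\text{if }\spec P\subset\ZZ.
\end{equation}

The first lemma is a variant of K\"orner's lemma (\cite{Ko}, \cite[Lemma 2.1]{KO01}) with control of the degree. Put
\[
S(R)=\{s\in\ZZ:0<|s|\le R^{18}\}.
\]

\begin{lem}\label{Q}
For each $N$ and all sufficiently large integers $R$ there is a polynomial $Q=Q_{N,R}$ with $\spec Q\subset S(R)$ such that
\begin{enumerate}
\item[(i)] $\|\widehat Q\|_\infty\le R^{-2}$ and $\|\widehat Q\|_2^2\le3N^3$;
\item[(ii)] $|Q-1|\le R^{-1}$ and $Q^*\le N^3$ on $[0,2\pi]$, outside a set of measure at most $CN^{-3}$, where $C$ is absolute.
\end{enumerate}
\end{lem}

\begin{proof}
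Let $\epsilon=N^{-3}$ and $M=R^6$. Divide the circle into $M$ equal arcs. On the $j$th arc let $v$ equal $v_j=1-\beta_j/\epsilon$, where the $\beta_j\in\{0,1\}$ are independent with mean $\epsilon$. For all $n\in\ZZ$,
\[
|\widehat v(n)|\le\frac1M\Big|\sum_jv_je^{-2\pi ijn/M}\Big|.
\]
Only $M$ different sums occur here. By Hoeffding's inequality each exceeds $M^{2/3}$ in modulus with probability at most $4\exp(-c\epsilon^2M^{1/3})$. So for large $R$ we can fix the $\beta_j$ with $\|\widehat v\|_\infty\le R^{-2}$ and $\sum\beta_j\le2\epsilon M$. Then $\|v\|_2^2\le3/\epsilon$, and $v=1$ outside a set of measure at most $4\pi\epsilon$.

Set $Q=\sum_{s\in S(R)}\widehat v(s)e^{isx}$, so that (i) holds. The variation of $v$ is at most $M/\epsilon$. Hence $|\widehat v(n)|\le M/(\epsilon|n|)$ and
\[
\|Q-v\|_2^2\le R^{-4}+2\epsilon^{-2}R^{-6}.
\]
Also $\|Q^*\|_2^2\le C/\epsilon$ by \eqref{CH}. Chebyshev's inequality now gives (ii).
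\end{proof}

The polynomials $Q_{N,R}$ are fixed from now on.

We need a second, simpler family. Given $0<\gamma<1$, take a smooth $2\pi$-periodic function of mean zero that equals $1$ when $\dist(x,2\pi\ZZ)\ge\gamma$. Let $U_M$ be its $M$th Fourier sum. For a positive integer $l$ put
\[
E_\gamma(l)=\{x\in I_N:\dist(lx,2\pi\ZZ)<\gamma\},
\]
a set of measure $2\gamma N$. Then $\spec U_M\subset\{0<|n|\le M\}$ and
\begin{equation}\label{U}
\|\widehat{U_M}\|_1\le C_\gamma,\qquad|U_M(lx)-1|\le C_\gamma/M\quad(x\in I_N\setminus E_\gamma(l)).
\end{equation}

Finally, the Cantor--Lebesgue argument applies to frequencies $\lambda(n)$ with $|\lambda(n)-n|<\half$: the coefficients $c(n)$ of an expansion \eqref{exp} tend to zero. Indeed, $c(n)e^{i\lambda(n)x}+c(-n)e^{i\lambda(-n)x}\to0$ uniformly on a bounded set $X$ of positive measure. By the Riemann--Lebesgue lemma, the squared $L^2(X)$ norm of this function is $(\mes X+o(1))(|c(n)|^2+|c(-n)|^2)$.

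\section{Proof of Theorems \ref{size} and \ref{suff}}

\subsection{}
Both theorems will be reduced to one deterministic statement.

\begin{prop*}
Let $\Lambda\subset\RR$ be locally finite. Suppose that for every $N$ and every algebraic polynomial $G$ with coefficients in $\mathbb Q+i\mathbb Q$ there are arbitrarily large $R$ with the following property. There exist an integer $l\ge R^{20}$, a set $E\subset I_N$ with $\mes E\le N^{-2}$, and trigonometric polynomials $F_s$, $s\in S(R)$, such that
\begin{gather}
sl+\spec F_s\subset\Lambda,\qquad\deg F_s\le R,\qquad\|\widehat{F_s}\|_1\le R,\label{P1}\\
\sum_{s\in S(R)}|\widehat{Q_{N,R}}(s)|^2\,|F_s(x)-G(x)|^2\le N^{-11}\qquad(x\in I_N\setminus E).\label{P2}
\end{gather}
Then $\Lambda$ is a Menshov spectrum.
\end{prop*}

Its proof is given in \S\S\ref{glue}--\ref{induct}. There are countably many pairs $(N,G)$, so for a random $\Lambda$ it suffices to verify the hypothesis almost surely for each fixed pair. We shall use the sets
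\[
B(R,l)=\{sl+q:s\in S(R),\ q\in\ZZ,\ |q|<R\}.
\]
For $R\ge4$ and $l\ge R^{20}$, such a set has at most $R^{20}$ elements, and each element determines $s$ and $q$.

\subsection{}
The next lemma is a quantitative counterpart of Olevski\u{\i}'s completeness theorem \cite{Ol}. It is essential for us that the exceptional set does not depend on the perturbation.

\begin{lem}\label{tri}
Given $N$ and an algebraic polynomial $G$, there are constants $K\in\mathbb N$ and $C$ such that for every large integer $k$ one can find $E\subset I_N$, $\mes E\le N^{-2}$, with the following property. Whenever real numbers $\rho(q)$ satisfy
\begin{equation}\label{rho}
|q|^{-3}\le|\rho(q)|\le|q|^{-1}\qquad(k<|q|\le k^K),
\end{equation}
there is a polynomial
\[
F(x)=\sum_{k<|q|\le k^K}a_qe^{i(q+\rho(q))x},\qquad\sum|a_q|\le k^K,
\]
with $|F-G|\le C/k$ on $I_N\setminus E$.
\end{lem}

\begin{proof}
Let $G$ have degree at most $m$. Put $L=12m+5$, $K=L^{m+1}$ and $\gamma=1/(2(m+1)N^3)$. Constants in this proof depend only on $N$ and $G$. Denote by $\mathcal G(j,M)$ the class of functions
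\[
g(x)=\sum_{\nu=0}^jx^\nu T_\nu(x),\qquad\spec T_\nu\subset\ZZ\cap[-M,M],\quad\|\widehat{T_\nu}\|_1\le M,
\]
and let $\mathcal G(-1,M)=\{0\}$. We show how to lower $j$ by one.

Let $g\in\mathcal G(j,M)$, where $0\le j\le m$ and $M$ is an integer with $k\le M\le k^{L^m}$. Write
\[
T_j(x)\,U_{M^2}(M^2x)=\sum b_qe^{iqx}.
\]
Only indices with $M^2/2\le|q|\le2M^4$ occur, and $\sum|b_q|\le CM$. By \eqref{U}, this function differs from $T_j$ by at most $C/M$ on $I_N\setminus E_\gamma(M^2)$. Define
\[
P(x)=\sum a_qe^{i(q+\rho(q))x},\qquad a_q=\frac{j!\,b_q}{(i\rho(q))^j}.
\]
The indices satisfy $M<|q|\le M^L$, and the lower bound in \eqref{rho} gives $\sum|a_q|\le CM^{12m+1}$.

Expand each $e^{i\rho(q)x}$ by Taylor's formula up to order $j$. On $I_N$ the remainders contribute at most $C\sum|b_q\rho(q)|\le C/M$, by the upper bound in \eqref{rho}. Thus
\[
P(x)=x^j\sum b_qe^{iqx}+\sum_{\nu<j}x^\nu\widetilde T_\nu(x)+O(1/M),
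\]
where
\[
\widetilde T_\nu(x)=\sum a_q\frac{(i\rho(q))^\nu}{\nu!}e^{iqx}.
\]
For large $k$ the function $\widetilde g=\sum_{\nu<j}x^\nu(T_\nu-\widetilde T_\nu)$ belongs to $\mathcal G(j-1,M^L)$, and
\[
|g-P-\widetilde g|\le C/M\qquad\text{on }I_N\setminus E_\gamma(M^2).
\]

Start from $G\in\mathcal G(m,k)$ and perform this step with $M=k,k^L,\dots,k^{L^m}$. Let $F$ be the sum of the $m+1$ polynomials $P$, and $E$ the union of the sets $E_\gamma(M^2)$. The stated bounds follow, and $E$ does not involve $\rho$.
\end{proof}

\subsection{}\label{pf1}
We deduce Theorem \ref{size}. Clearly (b) implies (c). That (c) implies (a) is the observation of \cite[\S4.1]{KO03}, which we recall. Suppose $D(n)=O(n^{-\alpha})$. Taking the difference of order $j>1/\alpha$ with step $2\pi$ turns \eqref{exp} into an absolutely convergent series, since the coefficients are bounded. So this difference of $f$ agrees a.e.\ with a continuous function. That is false for the indicator of $[0,1]$.

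Assume (a). For $j\ge100$ choose integers $n_j$ with $D(n_j)\ge n_j^{-1/j^2}$, and put
\[
k_j=\lceil n_j^{1/j^2}\rceil,\qquad R_j=k_j^{\,j},\qquad l_j=\lfloor\sqrt{n_j}\rfloor.
\]
Let $n_j$ grow so fast that $4\le k_j\uparrow\infty$, $R_j\le n_j^{2/j}$ and $l_{j+1}>2n_j$. Then $l_j\ge R_j^{20}$, and the sets
\[
B(R_j,l_j)\subset\{l_j/2\le|n|\le n_j\}
\]
are disjoint. Define
\[
d(sl_j+q)=1/|q|\qquad(s\in S(R_j),\ k_j<|q|<R_j),
\]
and $d(n)=D(|n|)$ for all other $n$. Since $1/k_j\le D(n_j)$, we have $d(n)\le D(|n|)$ everywhere. If $l_j/2\le M<l_{j+1}/2$, the number of altered widths in $[-M,M]$ is at most $jR_j^{20}\le R_j^{21}=M^{o(1)}$.

Fix $N$ and $G$, take $K$ from Lemma \ref{tri}, and let $j>K$ be large. Call $s\in S(R_j)$ \emph{good} if the numbers $\rho(q)=r(sl_j+q)$ satisfy \eqref{rho} with $k=k_j$, and \emph{bad} otherwise. The upper bound in \eqref{rho} always holds, so $s$ is bad with probability at most $\sum_{|q|>k_j}q^{-2}\le2/k_j$. Hence
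\[
X_j=\sum_{s\text{ bad}}|\widehat{Q_{N,R_j}}(s)|^2
\]
has expectation at most $6N^3/k_j$. By Fatou's lemma, $\liminf X_j=0$ almost surely.

For good $s$ let $F_s$ be given by Lemma \ref{tri}, and for bad $s$ let $F_s=0$. Then \eqref{P1} holds with $R=R_j$ and $l=l_j$. One set $E$ serves all good $s$, and on $I_N\setminus E$ the sum in \eqref{P2} is at most
\[
3N^3(C/k_j)^2+X_j\max_{I_N}|G|^2.
\]
Almost surely this is less than $N^{-11}$ for infinitely many $j$. The proposition gives (b). \qed

\subsection{}
For Theorem \ref{suff} we need approximations that use only finitely many values of the perturbation. Giving each value its own set of integers is an idea of Landau \cite{La}.

\begin{lem}\label{nodes}
Given $N$, an algebraic polynomial $G$ and $\tau>0$, there are $m,K\in\mathbb N$ such that the following holds for all large integers $k$. If $\theta_1,\dots,\theta_m\in[-\half,\half]$ are at mutual distances at least $1/k$, then there is a polynomial
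\[
F(x)=\sum_{|q|\le k^K}a_qe^{i(q+\theta_{j(q)})x},\qquad j(q)\in\{1,\dots,m\},\quad\sum|a_q|\le k^K,
\]
with $|F-G|\le\tau$ on $I_N$ outside a set $E$ of measure at most $N^{-2}$.
\end{lem}

\begin{proof}
Choose a trigonometric polynomial $T$ of period $4\pi N$ with $|T-G|\le\tau/3$ on $I_N$, and let $\Omega=\deg T+1$. Let $\ell_1,\dots,\ell_m$ be the Lagrange basis polynomials for the nodes $\theta_j$. Interpolating the real and imaginary parts of $\lambda\mapsto e^{i\lambda x}$, we get
\[
\Big|e^{i\lambda x}-\sum_j\ell_j(\lambda)e^{i\theta_jx}\Big|\le\frac{2(\pi N\Omega)^m}{m!}\qquad(\lambda\in\spec T,\ x\in I_N).
\]
Fix $m$ so that the right side, multiplied by $\|\widehat T\|_1$, is at most $\tau/3$. This choice does not depend on the nodes. With $\alpha_j=\sum_\lambda\widehat T(\lambda)\ell_j(\lambda)$ we have
\[
\Big|G(x)-\sum_j\alpha_je^{i\theta_jx}\Big|\le\frac{2\tau}3\quad(x\in I_N),\qquad|\alpha_j|\le\|\widehat T\|_1(\Omega k)^{m-1}.
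\]
Now let $\gamma=1/(2mN^3)$, $M=k^m$, and
\[
F(x)=\sum_{j=1}^m\alpha_je^{i\theta_jx}U_M(M^{2j}x),\qquad E=\bigcup_{j=1}^mE_\gamma(M^{2j}).
\]
The $j$th term uses integers $q$ with $M^{2j}\le|q|\le M^{2j+1}$, and these ranges are disjoint. By \eqref{U}, $\sum|a_q|=O(k^{m-1})$, and the factors $U_M$ introduce an error $O(1/k)$ outside $E$. So $K=m(2m+1)$ will do.
\end{proof}

\subsection{}\label{pf2}
We deduce Theorem \ref{suff}. Fix $N$ and $G$, put $\tau=N^{-7}/4$, and take $m$ and $K$ from Lemma \ref{nodes}.

There are distinct points $t_1,\dots,t_m\in[-\half,\half]$ and $c\in(0,1)$ with
\begin{equation}\label{mass}
\mu[t_j-\eta,t_j+\eta]\ge c\eta\qquad(0<\eta\le1).
\end{equation}
Indeed, the support is infinite, so $[-\half,\half]$ contains $m$ disjoint closed intervals of positive mass. Bisect each of them repeatedly, always keeping a closed half with at least half of the mass, and let $t_j$ be the limit point.

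Apply \eqref{cond} with $\kappa=21(K+1)$. From now on $n$ tends to infinity along a sequence on which the ratio in \eqref{cond}, call it $\delta_n$, tends to zero. Set
\[
k=\big\lceil\delta_n^{-1/(2\kappa)}/d(n)\big\rceil,\qquad R=k^{K+1}.
\]
Then
\begin{equation}\label{par}
k\,d(n)\to\infty,\qquad R^{21}\log(2/p(n))=o(\log n).
\end{equation}

First we locate a range where $d$ is almost constant. By \eqref{par}, the numbers $R^{19\nu}\lceil\sqrt n\,\rceil$, $0\le\nu\le R^2$, do not exceed $n$ for large $n$. The total decrease of $d$ is at most $1$. So there is an integer $L\ge\sqrt n$ with
\begin{equation}\label{flat}
R^{19}L\le n,\qquad d(L)-d(R^{19}L)\le R^{-2}.
\end{equation}
The nodes $\theta_j=d(L)t_j$ are $1/k$-separated for large $n$, by \eqref{par}. Let $F$ and $E$ be given by Lemma \ref{nodes}; they are not random.

Let $l\in[2L,3L]$ be an integer. Then $l\ge R^{20}$, and the elements of $B(R,l)$ have moduli in $[L,R^{19}L]$. Consider the event
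\[
\mathcal B_l=\big\{sl+q\in A\text{ and }|\xi(sl+q)-t_{j(q)}|\le R^{-2}\text{ for all }s\in S(R),\ |q|\le k^K\big\}.
\]
By \eqref{mass} and \eqref{par}, its probability is at least
\[
\big(c\,p(n)R^{-2}\big)^{R^{20}}=n^{-o(1)}.
\]
If $B(R,l')$ meets $B(R,l)$, then $l'=(sl+q-q')/s'$ for some admissible $s,s',q,q'$. For given $l$ this leaves at most $R^{40}$ values of $l'$. We can therefore choose at least $\sqrt n/R^{40}=n^{1/2-o(1)}$ values of $l$ whose sets are disjoint. The corresponding events are independent, so the probability that some $\mathcal B_l$ occurs tends to $1$. Hence, almost surely, this happens for infinitely many $n$.

On $\mathcal B_l$, inequality \eqref{flat} gives $|r(sl+q)-\theta_{j(q)}|\le2R^{-2}$. The polynomials
\[
F_s(x)=\sum_{|q|\le k^K}a_qe^{i(q+r(sl+q))x}
\]
satisfy \eqref{P1}, and $|F_s-F|\le2\pi N/R\le\tau$ on $I_N$ for large $n$. So on $I_N\setminus E$ the sum in \eqref{P2} is at most $3N^3(2\tau)^2<N^{-11}$. The proposition applies. \qed

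\subsection{}\label{glue}
It remains to prove the proposition. Fix $N$ and $G$. Take $R$, $l$, $E$ and $F_s$ as in the hypothesis, write $Q=Q_{N,R}$, and set
\[
H(x)=\sum_{s\in S(R)}\widehat Q(s)F_s(x)e^{islx}.
\]
The spectrum of $H$ lies in $\Lambda\setminus[-R,R]$. We claim that if $R$ is large enough, then
\begin{equation}\label{H}
|H-G|\le2N^{-4},\qquad H^*\le N^3|G|+2N^{-4}
\end{equation}
on $I_N$ outside a set of measure at most $CN^{-2}$, with $C$ absolute.

To separate the slow variable from the fast one, put
\[
W(x,y)=\max_{a\le b}\Big|\sum_{s\in S(R)\cap[a,b]}\widehat Q(s)\big(F_s(x)-G(x)\big)e^{isy}\Big|.
\]
By \eqref{CH} and \eqref{P2},
\begin{equation}\label{W}
\|W(x,\cdot)\|_2^2\le CN^{-11}\qquad(x\in I_N\setminus E).
\end{equation}
We have $\|\widehat Q\|_1\le2R^{16}$ and $|F_s'|\le R^2$. For large $R$ also $|G'|\le R^2$ on $I_N$. So $W$ is Lipschitz in $x\in I_N$ with constant $4R^{18}$.

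Divide $I_N$ into intervals $J$ of length $2\pi/l$. If $J$ contains a point $x_0\notin E$, then $W(x,lx)\le W(x_0,lx)+8\pi R^{-2}$ on $J$. As $x$ runs over $J$, the point $lx$ runs over one period. Hence \eqref{W} gives
\[
\int_JW(x,lx)^2\,dx\le C(N^{-11}+R^{-4})\,\mes J.
\]
Sum over these $J$ and apply Chebyshev's inequality. For large $R$ we obtain
\begin{equation}\label{Wsmall}
\mes\{x\in I_N:W(x,lx)>N^{-4}\}\le\mes E+CN^{-2}.
\end{equation}

The segments $[sl-R,sl+R]$ are disjoint. An interval of frequencies contains several consecutive ones and cuts at most two others. A cut segment contributes at most $\|\widehat Q\|_\infty\|\widehat{F_s}\|_1\le1/R$. Therefore
\begin{align*}
|H(x)-G(x)|&\le|G(x)|\,|Q(lx)-1|+W(x,lx),\\
H^*(x)&\le|G(x)|\,Q^*(lx)+W(x,lx)+2/R.
\end{align*}
The bounds of Lemma \ref{Q}(ii) hold at $lx$ for all $x\in I_N$ outside a set of measure at most $CN^{-2}$. Together with \eqref{Wsmall}, this proves \eqref{H}.

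\subsection{}\label{induct}
The last step follows \cite{KO03}. Let $f$ be measurable. Suppose that $H_j$, $2\le j<N$, have been constructed, and put $f_N=f-\sum_{2\le j<N}H_j$. By the theorems of Lusin and Weierstrass there is a polynomial $G_N$ with coefficients in $\mathbb Q+i\mathbb Q$ such that
\begin{equation}\label{G}
|f_N-G_N|\le N^{-4}
\end{equation}
on $I_N$ outside a set of measure at most $N^{-2}$. Let $H_N$ be the polynomial of \S\ref{glue} for $G=G_N$, with $R$ larger than all earlier values of $R$ and all $\deg H_j$, $j<N$.

By the Borel--Cantelli lemma, almost every $x$ satisfies \eqref{H} and \eqref{G} for all large $N$. At such a point $|f_{N+1}(x)|\le3N^{-4}$. Consequently $G_N(x)=O(N^{-4})$ and $H_N^*(x)=O(N^{-1})$.

Regard $\sum H_N$ as a series with spectrum in $\Lambda$. Its partial sum over $|\lambda|<t$ differs from $f-f_N$ by at most $H_N^*$, for some $N=N(t)\to\infty$. So the series converges to $f$ a.e. \qed

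\section{Proof of Theorem \ref{nec}}

\subsection{}\label{finite}
Write $\lambda(n)=n+r(n)$. Suppose first that all $\xi(n)$ lie in $\{t_1,\dots,t_m\}$. We combine a difference operator, as in \cite[\S4.1]{KO03}, with summation by parts. No randomness is needed. Put
\[
\omega(h)=\sum_{n\ge0}\big(d(n)-d(n+1)\big)\min\{1,(n+1)^2h\},
\]
so that $\omega(h)\to0$ as $h\to0$. Choose positive $h_j\to0$ with $3^j\omega(h_j)\to0$, and let
\[
g(x)=\sum_{j\ge1}3^{-j}(-1)^{\lfloor x/h_j\rfloor}.
\]
The $j$th signs at $x$ and at $x+h_j$ are opposite. Looking at the first index where the signs differ, we find
\begin{equation}\label{jump}
|g(x+h_j)-g(x)|\ge3^{-j}\qquad\text{for all }x.
\end{equation}
Let $f(x)=0$ for $x<2\pi m$ and $f(x)=g(x-2\pi m)$ otherwise. We show that $f$ has no expansion \eqref{exp}.

Suppose it has one, with partial sums $S_n=\sum_{|j|\le n}c(j)e^{i\lambda(j)x}$ and $S_{-1}=0$. Define smooth functions $\beta_\nu$ by
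\[
\prod_{j=1}^m\big(z-e^{2\pi i\delta t_j}\big)=\sum_{\nu=0}^m\beta_\nu(\delta)z^\nu.
\]
For $\delta=d(n)$, both numbers $e^{2\pi i\lambda(\pm n)}$ are roots of this polynomial. Hence
\[
\sum_\nu\beta_\nu(d(n))\,(S_n-S_{n-1})(x+2\pi\nu)=0.
\]
Summation by parts over $0\le n\le M$ gives
\[
\sum_\nu\beta_\nu(d(M))S_M(x+2\pi\nu)=\sum_{n<M}\sum_\nu\big(\beta_\nu(d(n+1))-\beta_\nu(d(n))\big)S_n(x+2\pi\nu).
\]
Since $\beta_m=1$, the left side tends to $g(x)$ for a.e.\ $x\in[0,2\pi)$.

Choose a set $X$ of such points, of positive measure, on which all the sums $S_n(x+2\pi\nu)$, $0\le\nu\le m$, are uniformly bounded. The coefficients $c(j)$ are bounded, so $|S_n'|\le C(n+1)^2$. As the $\beta_\nu$ are Lipschitz, the last identity yields
\[
|g(x)-g(y)|\le C\omega(|x-y|)\qquad(x,y\in X).
\]
But $X$ meets $X-h_j$ for all large $j$. This contradicts \eqref{jump}.

\subsection{}
Now let $p(n)=O(n^{-\alpha})$, where we may assume $0<\alpha<1$. We use Bourgain's theorem in the probabilistic form in which it is proved in \cite{Bo}; see also the exposition \cite{JLOV}.

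\emph{For each $q>2$ there is a constant $C_q$ with the following property. Select each of $M$ given integers independently with probability $M^{2/q-1}$. Then, with probability at least $\half$, all polynomials with spectrum in the selected set satisfy $\|P\|_q\le C_q\|P\|_2$.}

Call a set of integers \emph{admissible} if it has the last property. Subsets of admissible sets are admissible. We need a summable bound for the probability of failure. Bounds of this kind are obtained in \cite{BIK}; here a short argument suffices, because we have room in the exponent.

Define $q$ by $1-2/q=\alpha/2$. Let $M=2^j$ be large and $b=\lfloor M^{\alpha/4}\rfloor$. The union of $b$ independent copies of $A\cap[M,2M)$ contains each point independently, with probability at most $M^{-\alpha/2}$. So with probability at least $\half$ this union is admissible, and then so is every copy. Thus a single copy fails with probability at most $1-2^{-1/b}\le1/b$, which is summable in $j$. The same holds for the negative blocks.

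By the Borel--Cantelli lemma, almost surely all but finitely many dyadic blocks of $A$ are admissible. The Littlewood--Paley inequality $\|P\|_q^2\le C\sum\|P_j\|_q^2$, where the $P_j$ are the dyadic parts of $P$, then gives a random constant $C$ with
\begin{equation}\label{Lq}
\|P\|_q\le C\|\widehat P\|_2\qquad\text{whenever }\spec P\subset A.
\end{equation}

\subsection{}
We transfer \eqref{Lq} to $\Lambda$. Neighbouring frequencies may be very close, so we use divided differences, a standard device for nonharmonic series (see \cite{Ul}).

Group two points of $\Lambda$ together if their distance is less than $\half$. Since $\lambda(n+2)-\lambda(n)>1$, each group has one or two points. Different groups are at least $\half$ apart. Label each group by its first index $n\in A$. A polynomial with spectrum in $\Lambda$ then takes the form
\[
P(x)=\sum_ne^{inx}\psi_n(x),\qquad\psi_n(x)=e^{ir(n)x}\Big(u_n+v_n\frac{e^{ih_nx}-1}{h_n}\Big),
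\]
where $0<h_n<\half$, and $v_n=0$ for a single point. Put $w_n=|u_n|+|v_n|$.

For complex $z$ we have $|\psi_n(z)|\le w_n(1+|z|)e^{|z|}$. So for any $a>0$ the $\nu$th Taylor coefficient of $\psi_n$ is at most $C_aw_n(2a)^{-\nu}$ in modulus. Applying \eqref{Lq} to the factor of each $x^\nu$ in $P$ and summing over $\nu$, we get
\begin{equation}\label{upper}
\|P\|_{L^q(-a,a)}\le C_a\Big(\sum w_n^2\Big)^{1/2}.
\end{equation}

For a lower bound, take a nonzero Schwartz function $\varphi$ with $|\varphi|\le1$ and Fourier transform supported in $(-\frac14,\frac14)$. The functions $\varphi e^{inx}\psi_n$ have disjoint spectra, so they are orthogonal in $L^2(\RR)$. The same is true of the functions $x\varphi e^{inx}\psi_n$. Moreover
\[
\|\varphi\psi_n\|_{L^2(\RR)}\ge c_1w_n,\qquad\|x\varphi\psi_n\|_{L^2(\RR)}\le c_2w_n,
\]
with $c_1,c_2>0$ depending only on $\varphi$. The second bound holds because $|\psi_n(x)|\le w_n(1+|x|)$ on $\RR$. For the first, note that the norm of $\varphi(x)\big(u+v(e^{ihx}-1)/h\big)$ is continuous and positive on the compact set $|u|+|v|=1$, $0\le h\le\half$, where the quotient is read as $ix$ at $h=0$. Hence
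\[
\int_{-a}^a|P|^2\ge\int_\RR|\varphi P|^2-\frac1{a^2}\int_\RR|x\varphi P|^2\ge\Big(c_1^2-\frac{c_2^2}{a^2}\Big)\sum w_n^2.
\]

Fix $a>c_2/c_1$ and put $I=(-a,a)$. Together with \eqref{upper}, this gives $\|P\|_{L^q(I)}\le C\|P\|_{L^2(I)}$. By H\"older's inequality there is $\delta>0$ such that
\[
\int_I|P|^2\le2\int_{I\setminus E}|P|^2\qquad\text{whenever }\spec P\subset\Lambda,\ \mes E\le\delta.
\]
The partial sums of any expansion \eqref{exp} are uniformly bounded on $I$ outside such a set $E$. They are therefore bounded in $L^2(I)$, and $f\in L^2(I)$ by Fatou's lemma. So $\Lambda$ is not a Menshov spectrum. \qed

\section{Remarks}

\subsection{}
Independence played no part in \S\ref{pf1}, so Theorem \ref{size}(b) holds for any joint law with the given uniform marginals. One can also take $r(n)=d(n)$, which makes every $s$ good. This gives an explicit spectrum in Theorem \ref{size}(c).

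\subsection{}
Slow decay alone does not produce a Menshov spectrum. By \S\ref{finite} with $m=1$, the frequencies
\[
\lambda(n)=n+\frac1{4\log(|n|+3)}
\]
do not form one, although the exponentials are complete in measure by \cite{Ol}. The case $m=2$ shows that no choice of signs in front of these perturbations helps.

\subsection{}\label{open}
The widths constructed in Theorem \ref{size} are not monotone. Suppose that $r(n)$ is uniform on $[-d(|n|),d(|n|)]$ with $d$ nonincreasing, and that nothing is deleted. Theorem \ref{suff} covers every $d(n)=(\log n)^{-o(1)}$, for example $d(n)=\exp(-\sqrt{\log\log n})$, while $d(n)=O(n^{-\alpha})$ is excluded. The rates in between, such as $d(n)=1/\log n$, are not settled here. The argument of \S\ref{pf2} does not reach them, because it waits for a pattern whose length is an arbitrarily high power of $1/d(n)$.

\end{document}
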